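\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Conf}{Conf}
\DeclareMathOperator{\up}{up}
\DeclareMathOperator{\cmid}{mid}
\DeclareMathOperator{\can}{can}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\lead}{lead}
\newcommand{\Fld}{\widetilde{\mathcal{F}\ell}}
\newcommand{\cta}{\Conf_3(\Fld)}
\newcommand{\ctag}{\Conf_3^\times(\Fld)}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\gv}{\mathbf{g}}
\newcommand{\tf}{\vartheta}
\newcommand{\In}{\operatorname{In}}
\newcommand{\Out}{\operatorname{Out}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
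\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\thesubsection}{\arabic{section}.\alph{subsection}}
\renewcommand{\labelenumi}{(\arabic{enumi})}

\begin{document}

\title{Theta bases for triples of flags via the rows of the hive quiver}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
I give a short proof of Magee's theorem that $\ctag$, the space of generic triples of decorated flags, satisfies the full Fock-Goncharov conjecture. No maximal green or reddening sequence is used. Mutating along one row of the initial quiver attaches to each unfrozen vertex $v$ a cluster variable whose $\gv$-vector is $-e_v^*$ plus terms that are frozen or lie further to the right. Hence every lattice point is a sum of $\gv$-vectors. The same row computation gives a direct proof that the $\tf$-functions span, the basis of $\cO(\cta)$, and the identification of its indexing cone with the hive cone.
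\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Summary of results}

In this paper I reprove the main theorem of \cite{Magee}, which leads to canonical bases for tensor invariants of $G=\GL_n$ and to polytopes counting Littlewood-Richardson coefficients. The proof rests on one computation in a single row of a quiver.

A \emph{decorated flag} in $\C^n$ is a complete flag $X_\bullet$ with a generator $x_i$ of each $X_i/X_{i-1}$. Write $\Fld$ for the space of these, $\cta=G\backslash\Fld^{\times3}$ for the configurations of three, and $\ctag$ for the locus where the three flags are pairwise transverse. Fock and Goncharov gave $\ctag$ a cluster structure \cite{FG}, recalled in Section~\ref{sec:conf}.

\begin{theorem}[Magee]\label{thm:FG}
For every $n$, the cluster variety $\ctag$ satisfies the full Fock-Goncharov conjecture.
\end{theorem}

By a general criterion of \cite{GHKK}, the main point is that the $\gv$-vectors do not all lie in a half-space. The earlier proofs I know deduce this from a reddening sequence. Magee constructs a maximal green sequence of $\binom n3$ mutations and follows the framed quiver through it. Goncharov and Shen \cite{GS18} and Shen and Weng \cite{SW} construct such sequences in wider settings. One can also argue by induction on the quiver, as in \cite{FS,BM}, using general theorems on reddening sequences such as their mutation invariance \cite{Muller}.

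A reddening sequence finds all the vectors $-e_v^*$, modulo frozen directions, in one seed. The criterion needs much less. It is enough to find them up to a triangular correction, and each may come from a different seed. I get each one from at most $n-2$ mutations along a row of the initial quiver. This is Section~\ref{sec:FG}, which is the whole proof of Theorem~\ref{thm:FG}.

Section~\ref{sec:compactify} shows that even the criterion can be dispensed with. There I prove directly that the $\tf$-functions span, by subtracting leading terms. This also recovers the two further theorems of \cite{Magee} on the potential $W$ of the partial compactification $\ctag\subset\cta$ and its cone $\Xi=\{W^T\ge0\}$.

\begin{theorem}[Magee]\label{thm:basis}
The $\tf$-functions indexed by the integral points of $\Xi$ form a basis of $\cO(\cta)$. The number of these points of weight $(\alpha,\beta,-w_0\gamma)$ is the Littlewood-Richardson coefficient $c^\gamma_{\alpha\beta}$.
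\end{theorem}

\begin{theorem}[Magee]\label{thm:hive}
In the initial seed, $\Xi$ is cut out by the tail positivity conditions of \cite{Zel}. There is a unimodular $p^*$ map under which $W$ becomes the Goncharov-Shen potential \cite{GS15} and $\Xi$ becomes the Knutson-Tao hive cone \cite{KT}.
\end{theorem}

\begin{remark}
The ingredients have precedents. Mutation along a row is the sequence Magee uses to optimize a frozen vertex and compute $W$, and it is the building block of the sequences in \cite{SW}. The $\gv$-vectors it produces are among the ``trivalent vertices'' of \cite{Magee}, found there by means of maximal green sequences. The closest earlier argument is in \cite{MageeU}, where a long mutation sequence shows that the entries of a unitriangular matrix are cluster variables whose $\gv$-vectors form a basis. Subtracting leading terms is a standard device; see \cite{BFZ,Qin}. My contribution is the observation that the rows alone suffice. I do not reprove the existence of a maximal green sequence.
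\end{remark}

\subsection{The conjecture and the facts I use}

Take a quiver with vertex set $I$, some vertices frozen. Arrows between frozen vertices are always discarded. In a seed with variables $A_i$, set
\[
\In_v=\prod_{i\to v}A_i,\qquad \Out_v=\prod_{v\to i}A_i,\qquad \hat y_v=\Out_v/\In_v
\]
for each unfrozen $v$. Mutation at $v$ replaces $A_v$ by $A_v'=(\In_v+\Out_v)/A_v$. Let $\cA$ be the resulting cluster variety. Its ring of functions $\up(\cA)$ consists of the functions that are Laurent polynomials in every seed. Frozen variables are invertible, and cluster monomials may contain them to negative powers.

The initial seed $s_0$ identifies the integral tropical points $\cA^\vee(\Z^T)$ of the mirror with $M=\Z^I$. I write $e_v^*$ for the standard basis of $M$, and $e_v$ for the dual basis of the dual lattice $N$. For $q\in M$, let $A^q$ be the corresponding monomial in the initial variables. Define $p_v\in M$ by $\hat y_v=A^{p_v}$ in $s_0$.

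Let $\can(\cA)$ be the vector space with basis $\tf_q$, $q\in M$. In \cite[Theorem~0.3]{GHKK}, Gross, Hacking, Keel and Kontsevich construct a subset $\Theta\subset M$, an algebra structure on the span $\cmid(\cA)$ of the $\tf_q$ with $q\in\Theta$, and an algebra map $\nu:\cmid(\cA)\to\up(\cA)$.

\begin{definition}[{\cite[Definition~0.6]{GHKK}}]
The \emph{full Fock-Goncharov conjecture} for $\cA$ asserts that $\Theta=M$ and that $\nu$ is bijective, so that $\cmid(\cA)=\can(\cA)=\up(\cA)$.
\end{definition}

I write $\tf_q$ for $\nu(\tf_q)$ as well. The following facts hold for any quiver whose vectors $p_v$ are linearly independent.
\begin{itemize}
\item[(T1)] $\Theta$ is closed under addition. Each cluster monomial equals $\tf_g$, where $g\in\Theta$ is its $\gv$-vector. \cite[Theorem~0.3(3)--(5)]{GHKK}

\item[(T2)] Let $q\in\Theta$. In each seed $s$, the function $\tf_q$ is a Laurent monomial $m_s(q)$ times a polynomial with constant term $1$ in the $\hat y_v$ of $s$. Here $m_{s_0}(q)=A^q$. Under mutation at $v$, the monomial changes by the substitution $A_v\mapsto\In_v/A_v'$ if its exponent of $A_v$ is negative, and by $A_v\mapsto\Out_v/A_v'$ otherwise. (This is the definition by broken lines together with their mutation invariance \cite[Section~3 and Proposition~3.6]{GHKK}.)

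\item[(T3)] If the $\gv$-vectors of the cluster monomials do not all lie in a half-space of $M\otimes\R$, then the full Fock-Goncharov conjecture holds for $\cA$. \cite[Proposition~0.7]{GHKK}
\end{itemize}
The convexity hypothesis in \cite[Proposition~0.7]{GHKK} asks that the $p_v$ lie in a strictly convex cone, which follows from their linear independence.

\subsection{Boundary divisors and the potential}\label{subsec:potential}

This subsection is needed only for Section~\ref{sec:compactify}.

For a frozen vertex $f$ and $0\ne F\in\up(\cA)$, let $\ord_fF$ be the least exponent of $A_f$ in the Laurent expansion of $F$. Put $\ord_f0=\infty$. This order is the same in every seed. Indeed, $A_f$ divides at most one of $\In_v$ and $\Out_v$, so a mutation remains birational after setting $A_f=0$.

Each seed gives coordinates $Y_v=z^{-e_v}$ on the mirror $\cA^\vee$. Mutation at $v$ inverts $Y_v$. It multiplies $Y_i$ by $1+Y_v$ for each arrow $i\to v$, and by $Y_v/(1+Y_v)$ for each arrow $v\to i$. A seed is \emph{optimized} for $f$ if no arrow leaves $f$. The divisor $A_f=0$ determines a $\tf$-function $W_f$ on $\cA^\vee$, which equals $Y_f$ in an optimized seed \cite[Lemmas~9.2 and~9.3]{GHKK}. The \emph{potential} $W$ is the sum of the $W_f$ over the divisors being added. The tropicalization of a sum of monomials $z^{-e}$ is $q\mapsto\min_e\langle e,q\rangle$.

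\section{The space \texorpdfstring{$\cta$}{of configurations}}\label{sec:conf}

\subsection{Cluster structure}

I use the initial seed of \cite{FG}, oriented as in \cite{Magee}. Let $\cH$ be the triangular array of non-negative integer triples $(a,b,c)$ with $a+b+c=n$, and put
\[
A_{(a,b,c)}=\frac{\det(x_1,\dots,x_a,\,y_1,\dots,y_b,\,z_1,\dots,z_c)}{\det(x_1,\dots,x_n)}.
\]
Since $A_{(n,0,0)}=1$, the vertex set is $I=\cH\setminus\{(n,0,0)\}$. A vertex is unfrozen when $abc\neq0$. The arrows are
\[
v\longrightarrow v+\delta,\qquad \delta\in\{(0,-1,1),\ (1,0,-1),\ (-1,1,0)\}.
\]
The corners of the triangle carry no arrows. I call the other frozen vertices \emph{side vertices}. From now on $\cA$ is the cluster variety of this seed, and this is the cluster variety meant in Theorem~\ref{thm:FG}.

Draw $(a,b,c)$ at height $a$ and horizontal position $c-b$. The \emph{row} of a side vertex $f=(a,b,0)$ is
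\[
v_k=(a,b-k,k),\qquad 0\le k\le b.
\]
Its ends $v_0=f$ and $v_b$ are frozen. Every unfrozen vertex is $v_k$ for exactly one such row and one $k$ with $0<k<b$. For $0\le k<b$, the vertices above and below the edge $v_kv_{k+1}$ are
\[
u_k=(a+1,b-k-1,k),\qquad l_k=(a-1,b-k,k+1).
\]
The six arrows at an unfrozen $v_k$ appear in the following picture.
\begin{equation}\label{eq:picture}
\begin{array}{ccccccccc}
 & & u_{k-1} & & & & u_k & & \\
 & \swarrow & & \nwarrow & & \swarrow & & \nwarrow & \\
v_{k-1} & & \longrightarrow & & v_k & & \longrightarrow & & v_{k+1}\\
 & \nwarrow & & \swarrow & & \nwarrow & & \swarrow & \\
 & & l_{k-1} & & & & l_k & &
\end{array}
\end{equation}
When a row is fixed, I abbreviate $A_k=A_{v_k}$, $C_k=A_{u_k}A_{l_k}$ and $\hat y_k=\hat y_{v_k}$, all taken in the initial seed. Thus
\begin{equation}\label{eq:yhat}
\hat y_k=\frac{A_{k+1}C_{k-1}}{A_{k-1}C_k}.
\end{equation}

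\subsection{Geometric background}

The seed describes the configuration spaces in the following sense:
\begin{equation}\label{eq:rings}
\begin{aligned}
\cO(\ctag)&=\up(\cA),\\
\cO(\cta)&=\{F\in\up(\cA):\ord_fF\ge0\text{ for all side vertices }f\}.
\end{aligned}
\end{equation}
This is the starting point of \cite{Magee}, and a proof for $\SL_n$ is in \cite{Fei}. I recall how it follows from \cite{BFZ}, to show that it involves nothing about bases.

Suppose the third flag is transverse to the other two. Use $G$ to make $x_1,\dots,x_n$ the standard basis and $z_i=(-1)^{i-1}t_ix_{n+1-i}$. The second flag is then given by a unique invertible lower triangular matrix $y$, and
\[
A_{(a,b,c)}=t_1\cdots t_c\,\Delta_{[a+1,a+b],[1,b]}(y).
\]
So $\ctag$ is the product of a torus with the double Bruhat cell $G^{w_0,e}$. The exchange relations are homogeneous in each $t_i$, and these minors form the standard seed of the cell. By \cite[Theorem~2.10]{BFZ}, the coordinate ring of the cell is the upper cluster algebra of that seed. (Passing from $\SL_n$ to $\GL_n$ adds the isolated frozen variable $\det y$.) This gives the first equality.

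The $t_i$ and the entries $y_{a+b,b}$ can be solved for one at a time from the $A_v$, dividing only by variables with $c\ge1$. Hence the $A_v$ remain coordinates at the generic point of each irreducible divisor $A_{(a,b,0)}=0$, and $\ord_{(a,b,0)}$ is the order of vanishing along it. Permuting the flags cyclically handles the other two sides and gives the second equality.

\subsection{Representation theory background}\label{subsec:RT}

Rescaling the decorations grades $\cO(\cta)$ by triples of weights. By the Peter-Weyl theorem, the piece of dominant weight $(\alpha,\beta,\gamma)$ is $(V_\alpha^*\otimes V_\beta^*\otimes V_\gamma^*)^G$. It has dimension $c_{\alpha\beta}^{-w_0\gamma}$, where $-w_0\gamma$ is the highest weight of $V_\gamma^*$.

With $\omega_i=(1^i,0^{n-i})$, the variable $A_{(a,b,c)}$ has weight $(\omega_a-\omega_n,\omega_b,\omega_c)$. The \emph{weight} of $q\in M$ is that of $A^q$. At an unfrozen $(a,b,c)$, the first coordinate takes the values $a-1,a,a+1$ both on the in-neighbors and on the out-neighbors, and likewise for the other coordinates. So each $\hat y_v$ has weight zero, and by (T2) the function $\tf_q$ has the weight of $q$.

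\section{Proof of the full Fock-Goncharov conjecture for \texorpdfstring{$\ctag$}{generic configurations}}\label{sec:FG}

I will check two conditions:
\begin{enumerate}
\item The vectors $p_v$ are linearly independent.
\item Every element of $M$ is a sum of $\gv$-vectors of cluster monomials.
\end{enumerate}
The first is immediate. List $I$ from right to left, breaking ties arbitrarily. By \eqref{eq:picture}, the first non-zero entry of $p_v$ is a $1$ at the vertex $v+(0,-1,1)$, and these positions are distinct for distinct $v$.

Order $M$ lexicographically using this list, so that every $p_v$ is positive. Let $\lead(F)$ be the smallest exponent in the initial Laurent expansion of $F\neq0$. By (T2), $\lead(\tf_q)=q$. In particular, the $\gv$-vector of a cluster variable is its leading exponent.

\subsection{Mutating along a row}

Fix a row. For $0\le k<b$, let $s_k$ be the seed obtained from $s_0$ by mutating at $v_1,\dots,v_k$ in this order. Let $B_k$ be the cluster variable created at $v_k$, and set $B_0=C_0$.

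\begin{lemma}\label{lem:row}
For $1\le k<b$, in the seed $s_{k-1}$ we have $\In_{v_k}=A_0C_k$ and $\Out_{v_k}=A_{k+1}B_{k-1}$. Consequently
\begin{equation}\label{eq:B}
B_k=\frac{A_0C_k}{A_k}\left(1+\hat y_k+\hat y_k\hat y_{k-1}+\dots+\hat y_k\cdots\hat y_1\right).
\end{equation}
\end{lemma}

\begin{proof}
For $k=1$ the first claim is \eqref{eq:picture}. Suppose it holds up to $k$, with $k+1<b$. None of $v_1,\dots,v_{k-1}$ was adjacent to $v_{k+1}$ when it was mutated, so $v_{k+1}$ still has its six original arrows in $s_{k-1}$. Mutation at $v_k$ reverses $v_k\to v_{k+1}$ and adds arrows to $v_{k+1}$ from $v_0$, $u_k$ and $l_k$. The last two cancel $v_{k+1}\to u_k$ and $v_{k+1}\to l_k$. What remains at $v_{k+1}$ are arrows from $v_0,u_{k+1},l_{k+1}$ and arrows to $v_{k+2},v_k$. This is the claim for $k+1$.

Now write $B_k=(A_0C_k/A_k)F_k$, so that $F_0=1$. By \eqref{eq:yhat}, the exchange relation $A_kB_k=A_0C_k+A_{k+1}B_{k-1}$ reads $F_k=1+\hat y_kF_{k-1}$. This gives \eqref{eq:B}.
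\end{proof}

\subsection{Sums of \texorpdfstring{$\gv$}{g}-vectors}

\begin{prop}\label{prop:span}
Every element of $M$ is a sum of $\gv$-vectors of cluster monomials.
\end{prop}

\begin{proof}
Let $\Gamma$ be the monoid of such sums. It contains $e_v^*$ for all $v$, and $-e_v^*$ for frozen $v$. Let $v=v_k$ be unfrozen. By \eqref{eq:B},
\[
\gv(B_k)=-e^*_{v_k}+e^*_{v_0}+e^*_{u_k}+e^*_{l_k}.
\]
The vertex $v_0$ is frozen, and $u_k$ and $l_k$ lie strictly to the right of $v_k$. By induction from right to left, $\Gamma$ contains $-e^*_{v_0}-e^*_{u_k}-e^*_{l_k}$. Adding $\gv(B_k)$ gives $-e_{v_k}^*\in\Gamma$. Hence $\Gamma=M$.
\end{proof}

For example, when $n=4$ the three $\gv$-vectors used are, modulo frozen directions,
\[
-e^*_{(1,1,2)},\qquad -e^*_{(2,1,1)}+e^*_{(1,1,2)},\qquad -e^*_{(1,2,1)}+e^*_{(2,1,1)}.
\]

\begin{proof}[Proof of Theorem~\ref{thm:FG}]
By Proposition~\ref{prop:span}, no half-space contains all the $\gv$-vectors. Apply (T3).
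\end{proof}

\section{Passing to \texorpdfstring{$\cta$}{all configurations}}\label{sec:compactify}

This section uses neither (T3) nor Theorem~\ref{thm:FG}. Proposition~\ref{prop:span} and (T1) already give
\[
\Theta=M.
\]

\subsection{Orders along the boundary}

For the row of a side vertex $f$ and $q\in M$, define the \emph{tail sums} and their minimum:
\[
S_k(q)=q_{v_0}+\dots+q_{v_k},\qquad \tau_f(q)=\min_{0\le k<b}S_k(q).
\]
The rotation $(a,b,c)\mapsto(c,a,b)$ preserves the quiver away from its isolated corners. It carries rows, Lemma~\ref{lem:row} and these definitions to the other two sides of the triangle. The proof below uses only that the total order on $M$ is translation invariant and makes each $p_v$ positive, so it applies to all three sides.

\begin{lemma}\label{lem:ord}
Let $f$ be a side vertex.
\begin{enumerate}
\item The seed $s_{b-1}$ is optimized for $f$.
\item $\ord_fF\le\tau_f(\lead F)$ for every non-zero $F\in\up(\cA)$.
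\item $\ord_f\tf_q=\tau_f(q)$ for every $q\in M$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) I claim that in $s_k$ no arrow leaves $v_0$ except $v_0\to v_{k+1}$. This holds for $k=0$. By Lemma~\ref{lem:row}, mutation at $v_k$ reverses $v_0\to v_k$ and adds $v_0\to v_{k+1}$. For $k>1$ it also adds $v_0\to v_{k-1}$, which cancels the arrow reversed at the previous step. For $k=1$ it adds instead arrows from $v_0$ to $u_0$ and $l_0$, and each of these either joins two frozen vertices or cancels an arrow of \eqref{eq:picture}. This proves the claim. For $k=b-1$ the remaining arrow is discarded, since $v_b$ is frozen.

(2) Let $q=\lead F$ and fix $k<b$. Expand $F$ as a Laurent polynomial in the variables of $s_k$. Leading monomials are multiplicative, so they make sense for rational functions. By \eqref{eq:B}, the leading monomial of each term is given by the substitution $B_j\mapsto A_0C_j/A_j$, $1\le j\le k$. This substitution has the inverse $A_j\mapsto A_0C_j/B_j$. So distinct terms have distinct leading monomials, and $A^q$ must be one of these. Applying the inverse to $A^q$ shows that the corresponding term contains $A_0$ to the power $S_k(q)$. Hence $\ord_fF\le S_k(q)$.

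(3) Let $d_k$ and $t_k$ be the exponents of $A_0$ and $A_{k+1}$ in $m_{s_k}(q)$. Then $d_0=q_{v_0}$ and $t_0=q_{v_1}$. By (T2) and Lemma~\ref{lem:row},
\[
d_k=d_{k-1}+\min(t_{k-1},0),\qquad t_k=q_{v_{k+1}}+\max(t_{k-1},0).
\]
Adding these gives $d_k+t_k=S_{k+1}(q)$ by induction. Therefore $d_k=\min(S_k(q),d_{k-1})$, and $d_{b-1}=\tau_f(q)$. By (1), no $\hat y_v$ of the seed $s_{b-1}$ contains a negative power of $A_0$. So $\ord_f\tf_q\ge\tau_f(q)$ by (T2), and (2) gives equality.
\end{proof}

\subsection{The \texorpdfstring{$\tf$}{theta}-functions span}

For an integer $d\ge0$, let
\[
R_d=\{F\in\up(\cA):\ord_fF\ge-d\text{ for all }f\},\qquad
\Xi_d=\{q\in M:\tau_f(q)\ge-d\text{ for all }f\},
\]
where $f$ runs over the side vertices. Let $P\subset M$ be the monoid generated by the $p_v$.

\begin{lemma}\label{lem:finite}
For each $m\in M$, the set $(m+P)\cap\Xi_d$ is finite.
\end{lemma}

\begin{proof}
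Write a point of this set as $q=m+\sum_vh(v)p_v$, where $h\ge0$ is integral and vanishes on the boundary of $\cH$. The $v$-coordinate of $q-m$ is $\sum_{i\to v}h(i)-\sum_{v\to i}h(i)$. Along a horizontal row, put
\[
\rho_k=h(u_k)+h(l_k)-h(v_k)-h(v_{k+1}).
\]
That coordinate is $\rho_0$ at $v_0$, and by \eqref{eq:picture} it is $\rho_k-\rho_{k-1}$ at an unfrozen $v_k$. So $S_k(m)+\rho_k=S_k(q)\ge-d$, which gives
\[
0\le h(v_k)\le d+S_k(m)+h(u_k)+h(l_k).
\]
By induction from right to left, $h$ is bounded in terms of $m$ and $d$.
\end{proof}

\begin{prop}\label{prop:basis}
The $\tf_q$ with $q\in\Xi_d$ form a basis of $R_d$.
\end{prop}

\begin{proof}
They lie in $R_d$ by Lemma~\ref{lem:ord}(3), and they are independent because their leading exponents are distinct. Take $0\ne F\in R_d$, and let $E$ be the finite set of its exponents in $s_0$. By Lemma~\ref{lem:ord}(2), $q=\lead F$ lies in $\Xi_d$. Subtract the multiple of $\tf_q$ that removes the leading term. The remainder lies in $R_d$ and has its exponents in $E+P$. If it is non-zero, its leading exponent is larger than $q$. Repeating this produces a strictly increasing sequence in $(E+P)\cap\Xi_d$. That set is finite by Lemma~\ref{lem:finite}, so the remainder eventually vanishes.
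\end{proof}

\begin{remark}
The union of the $R_d$ is $\up(\cA)$, and the union of the $\Xi_d$ is $M=\Theta$. So Proposition~\ref{prop:basis} shows that $\nu$ is bijective. This proves Theorem~\ref{thm:FG} from (T1) and (T2) alone.
\end{remark}

\subsection{The potential and the hive cone}

\begin{proof}[Proof of Theorem~\ref{thm:basis}]
Fix the row of $f$, and let $D_k$ and $T_k$ be the $Y$-coordinates at $v_0$ and $v_{k+1}$ in $s_k$. By Lemma~\ref{lem:row} and the mutation rule of Subsection~\ref{subsec:potential},
\[
D_k=D_{k-1}(1+T_{k-1}),\qquad T_k=Y_{v_{k+1}}\frac{T_{k-1}}{1+T_{k-1}}.
\]
Hence $D_kT_k=Y_{v_0}\cdots Y_{v_{k+1}}$ and $D_k=D_{k-1}+Y_{v_0}\cdots Y_{v_k}$. Since $s_{b-1}$ is optimized for $f$, we recover Magee's formula
\begin{equation}\label{eq:W}
W_f=D_{b-1}=\sum_{k=0}^{b-1}z^{-e_{v_0}-\dots-e_{v_k}}.
\end{equation}
Thus $W^T=\min_f\tau_f$, and the set of integral points of $\Xi$ is $\Xi_0$. By \eqref{eq:rings}, $\cO(\cta)=R_0$. Now apply Proposition~\ref{prop:basis} and take weight spaces as in Subsection~\ref{subsec:RT}.
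\end{proof}

Two adjacent small triangles of $\cH$ form a rhombus. Its short diagonal is an edge $v_kv_{k+1}$ of exactly one row, in one of the three directions. Attach to it the vector
\[
r_k=e^*_{v_k}+e^*_{v_{k+1}}-e^*_{u_k}-e^*_{l_k},\qquad\text{where } e^*_{(n,0,0)}=0.
\]
The hive cone, with top entry $0$, consists of the $h\in N\otimes\R$ with $\langle h,r\rangle\ge0$ for all rhombus vectors $r$ \cite{KT}. In the initial seed, the Goncharov-Shen potential is $\sum_rA^{-r}$ \cite[Section~3.1]{GS15}.

\begin{proof}[Proof of Theorem~\ref{thm:hive}]
By \eqref{eq:W}, $\Xi$ is defined by the non-negativity of all tail sums, which is tail positivity.

I use Magee's map $p^*:N\to M$. It sends $e_v$ to $p_v$ for unfrozen $v$, and $e_f$ to the vector $r_0$ of the row of $f$ for a side vertex $f$. On the two corners in $I$ it is
\[
e_{(0,n,0)}\mapsto e^*_{(0,n,0)}-e^*_{(1,n-1,0)},\qquad e_{(0,0,n)}\mapsto e^*_{(0,0,n)}-e^*_{(0,1,n-1)}.
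\]
Its matrix differs from the exchange matrix only in entries with both indices frozen, so it is a $p^*$ map in the sense of \cite[Section~2]{GHK}. By \eqref{eq:yhat}, $p_{v_k}=r_k-r_{k-1}$, and so
\[
p^*(e_{v_0}+\dots+e_{v_k})=r_k.
\]
With \eqref{eq:W} this gives $p^*W=\sum_rA^{-r}$. It also shows that the tail inequalities pull back to the rhombus inequalities.

Since $N$ and $M$ have the same rank, it remains to show that the cokernel of $p^*$ is zero. For $v\in\cH$, let $\eta(v)$ be the class of $e_v^*$ in the cokernel. All rhombus vectors lie in the image, so $\eta$ has equal increments along opposite sides of each rhombus. Its increment along an edge therefore depends only on the direction of the edge. The two corner vectors show that this increment is zero in two of the three directions. So $\eta$ is constant, and it vanishes at $(n,0,0)$.
\end{proof}

\end{document}
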